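\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{multicol}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\lev}{\mathfrak{l}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Contravariant pairings via Whittaker vectors]{Contravariant pairings via Whittaker vectors in duals of Verma modules}
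\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Brown--Romanov classification of contravariant pairings of a standard Whittaker module with a Verma module. The Whittaker vectors of a given type in the linear dual of a Verma module form a line, and we read off the classification from the action of the center of the enveloping algebra of a Levi subalgebra on this line. We use only the Poincar\'e--Birkhoff--Witt theorem and Harish-Chandra's description of infinitesimal characters, and we need no regularity hypothesis. We then deduce the explicit formula for the pairings and the degree zero Lie algebra homology of every standard Whittaker module.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The aim of this paper is a short proof of the main theorem of Brown--Romanov \cite{BR22}, valid for singular as well as regular weights. We first recall the problem which that theorem solves.

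Let $\g=\bar\n\oplus\h\oplus\n$ be a complex semisimple Lie algebra with transpose antiautomorphism $\tau$. A bilinear pairing of two $\g$-modules is contravariant when each $u\in U(\g)$ has adjoint $\tau(u)$. Such a pairing amounts to a homomorphism from the first module to the linear dual of the second. Up to a scalar, a Verma module $M(\mu)$ pairs with itself in exactly one way \cite{Shapovalov}. In the category $\N$ of Mili\v{c}i\'{c}--Soergel \cite{MS}, Verma modules give way to the standard Whittaker modules $M(\lambda,\eta)$ of McDowell \cite{McDowell}, and for these the corresponding uniqueness statement is false \cite{BR21}. Brown--Romanov found that uniqueness returns if one keeps a Verma module in the second argument. The resulting pairings underlie their theory of costandard modules in $\N$, as well as the Jantzen filtration constructed by Eberhardt--Romanov \cite{ER}. We prove their theorem in the following form.

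\begin{theorem*}[Theorem \ref{thm:main}]
Let $\eta$ be a character of $\n$, and let $W_\eta$ be the Weyl group of the Levi subalgebra $\lev_\eta$ attached to $\eta$ (Section \ref{sec:levi}). For all $\lambda,\mu\in\h^*$,
\[
\Hom_\g(M(\lambda,\eta),M(\mu)^*)\cong
\begin{cases}
\C&\text{if }\mu\in W_\eta\cdot\lambda,\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem*}

For regular $\lambda+\rho$ this is \cite[Thm.~5.2]{BR22}. The proof given there regards a pairing as a map \emph{out of the Verma module}. This leads to the $\h$-module $H_0(\bar\n,M(\lambda,\eta))$, which has dimension $|W_\eta|$ and is computed in two ways in \cite[\S4]{BR22}, after a reduction to nondegenerate $\eta$. The first computation combines the freeness of $U(\g)$ as a $(U(\bar\n),Z(\g)\otimes U(\n))$-bimodule, which comes from Chevalley's theorem by a filtration argument, with the Casselman--Osborne lemma and an analysis of the regular fibres of $\h^*\to\h^*/W$. The second uses Beilinson--Bernstein localization.

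We regard a pairing as a map \emph{out of the Whittaker module}. This leads to the space of Whittaker vectors in $M(\mu)^*$, which is only a line. The algebra $Z(\lev_\eta)$ preserves the line, so it acts by a character, and one evaluation at the highest weight vector identifies that character. None of the tools listed in the previous paragraph is needed. The argument has three further benefits.
\begin{enumerate}
\item It applies to singular $\lambda+\rho$, as anticipated in the footnote to \cite[Lem.~4.2]{BR22}.
\item It yields the explicit pairings of \cite[Thm.~5.7]{BR22}, with no need to check that they are well defined or to invoke Kostant's theorem on annihilators (Corollary \ref{cor:formula}).
\item It turns the homology computation \cite[Thm.~4.3]{BR22} from an ingredient into a consequence, and extends it to all $\lambda$ (Corollary \ref{cor:homology}).
\end{enumerate}

\begin{remark}
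The two observations on which the proof rests are not new. The idea of finding Whittaker modules inside duals of Verma modules goes back to Kostant \cite[\S3]{Kostant}, for nondegenerate $\eta$. That the Whittaker vectors of such a dual form a line for every $\eta$ appears in Batra--Mazorchuk \cite{BM}. It is used by Ondrus--Wiesner \cite[\S4]{OW} to compare central characters for the insertion-elimination Lie algebra, and by Brown--Romanov themselves, after their classification, to find the socle of a costandard module \cite[proof of Thm.~6.5]{BR22}. The action of $Z(\lev_\eta)$ on Whittaker vectors is the basis of McDowell's construction \cite{McDowell}. Our contribution is to show that these two observations already give the whole classification.
\end{remark}

Section \ref{sec:preliminaries} contains the definitions and the universal property of $M(\lambda,\eta)$. Section \ref{sec:pairings} proves the theorem and then writes down the pairings. Section \ref{sec:homology}, on which the theorem does not depend, treats Lie algebra homology.

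\section*{Index of Notation}
\begin{multicols}{2}
\raggedright
\begin{itemize}[leftmargin=*]
\item $\g=\bar\n\oplus\h\oplus\n$ a fixed triangular decomposition
\item $\Pi\subset\Sigma^+\subset\Sigma$ the simple roots, the roots of $\n$, and all roots
\item $\g_\alpha$ the root space of $\alpha$
\item $W$ the Weyl group
\item $\rho$ half the sum of $\Sigma^+$
\item $w\cdot\lambda=w(\lambda+\rho)-\rho$
\item $U(\mathfrak a)\supset Z(\mathfrak a)$ the enveloping algebra of $\mathfrak a$ and its center
\item $\ch\n$ the set of Lie algebra characters $\n\to\C$
\item $M(\mu)$ the Verma module of highest weight $\mu$, with highest weight vector $v_\mu$
\item $\tau$ the transpose, an involutive antiautomorphism of $U(\g)$ which fixes $U(\h)$ pointwise and exchanges $\n$ with $\bar\n$
\end{itemize}
\end{multicols}

\section{Algebraic preliminaries}
\label{sec:preliminaries}

This section fixes our conventions, which agree with those of \cite{BR22}, and describes the homomorphisms out of a standard Whittaker module. A character of a Lie algebra and its extension to the enveloping algebra are denoted by the same letter.

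\subsection{The Levi subalgebra and its infinitesimal characters}
\label{sec:levi}

Fix $\eta\in\ch\n$. Let $\Sigma_\eta$ be the root subsystem generated by the simple roots $\alpha$ with $\eta(\g_\alpha)\neq0$, and let $W_\eta$ be its Weyl group. Put
\[
\lev_\eta=\h\oplus\bigoplus_{\alpha\in\Sigma_\eta}\g_\alpha,\qquad
\n_\eta=\n\cap\lev_\eta,\qquad
\n^\eta=\bigoplus_{\alpha\in\Sigma^+\setminus\Sigma_\eta}\g_\alpha,\qquad
\p_\eta=\lev_\eta\oplus\n^\eta .
\]
Thus $\n=\n_\eta\oplus\n^\eta$, and $\n^\eta$ is the nilradical of the parabolic subalgebra $\p_\eta$. We have $\eta(\n^\eta)=0$, because the nonsimple positive root spaces lie in $[\n,\n]$.

Expand $z\in Z(\lev_\eta)$ in Poincar\'e--Birkhoff--Witt (PBW) monomials, with negative root vectors on the left and positive root vectors on the right. The Harish-Chandra homomorphism sends $z$ to the sum $p_\eta(z)$ of the terms lying in $U(\h)$. Since $z$ has weight zero, every other term begins with a negative root vector, so
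\begin{equation}
\label{eq:HC-projection}
z-p_\eta(z)\in\bar\n U(\g).
\end{equation}
For $\lambda\in\h^*$, let $\chi^\lambda_\eta=\lambda\circ p_\eta:Z(\lev_\eta)\to\C$. We quote one textbook result.\footnote{The reference treats semisimple Lie algebras. To pass to $\lev_\eta$, split off its center, on which $W_\eta$ acts trivially. The dot action of $W_\eta$ may be defined using either $\rho$ or the half sum of $\Sigma_\eta\cap\Sigma^+$, since their difference is fixed by $W_\eta$.}

\begin{proposition}[Harish-Chandra; see {\cite[\S1.10]{Humphreys}}]
\label{prop:HC}
For $\lambda,\mu\in\h^*$, the characters $\chi_\eta^\lambda$ and $\chi_\eta^\mu$ are equal exactly when $\mu\in W_\eta\cdot\lambda$.
\end{proposition}

\subsection{Standard Whittaker modules and Whittaker vectors}

\begin{definition}
For $\lambda\in\h^*$, let $\C_{\lambda,\eta}$ be the line on which $Z(\lev_\eta)\otimes U(\n_\eta)$ acts by $\chi^\lambda_\eta\otimes\eta$. Set
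\[
Y(\lambda,\eta)=U(\lev_\eta)\otimes_{Z(\lev_\eta)\otimes U(\n_\eta)}\C_{\lambda,\eta},
\qquad
M(\lambda,\eta)=U(\g)\otimes_{U(\p_\eta)}Y(\lambda,\eta),
\]
where $\n^\eta$ acts on $Y(\lambda,\eta)$ by zero. The module $M(\lambda,\eta)$ is the \emph{standard Whittaker module}, and we write $\omega=1\otimes1\otimes1$ for its generator.
\end{definition}

The space of \emph{Whittaker vectors} of a $\g$-module $V$ is
\[
\Wh_\eta(V)=\{f\in V\mid xf=\eta(x)f\text{ for all }x\in\n\}.
\]

\begin{lemma}
\label{lem:universal}
For any $\g$-module $V$, the space $\Wh_\eta(V)$ is stable under $Z(\lev_\eta)$, and $\varphi\mapsto\varphi(\omega)$ is an isomorphism
\[
\Hom_\g(M(\lambda,\eta),V)\cong\{f\in\Wh_\eta(V)\mid zf=\chi^\lambda_\eta(z)f\text{ for all }z\in Z(\lev_\eta)\}.
\]
\end{lemma}

\begin{proof}
The subspace $V_0\subset V$ killed by $\n^\eta$ is an $\lev_\eta$-module, because $[\lev_\eta,\n^\eta]\subset\n^\eta$. Since $\eta(\n^\eta)=0$, the Whittaker vectors are the vectors of $V_0$ on which $\n_\eta$ acts by $\eta$. As $Z(\lev_\eta)$ commutes with $\n_\eta$, it preserves them. The second claim is the adjunction for each of the two tensor products in the definition:
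\[
\Hom_\g(M(\lambda,\eta),V)=\Hom_{\lev_\eta}(Y(\lambda,\eta),V_0)
=\Hom_{Z(\lev_\eta)\otimes U(\n_\eta)}(\C_{\lambda,\eta},V_0).\qedhere
\]
\end{proof}

\section{Contravariant pairings}
\label{sec:pairings}

In this section we prove the classification by applying Lemma \ref{lem:universal} to the dual of a Verma module. Afterwards we extract a formula for the pairings.

\begin{definition}
Let $V$ and $V'$ be $\g$-modules. A bilinear map $\langle\cdot,\cdot\rangle:V\times V'\to\C$ is a \emph{contravariant pairing} if $\langle um,m'\rangle=\langle m,\tau(u)m'\rangle$ for all $u\in U(\g)$, $m\in V$ and $m'\in V'$.
\end{definition}

We let $U(\g)$ act on the full linear dual of a module by $(uf)(m)=f(\tau(u)m)$. The rule $\langle m,m'\rangle=\varphi(m)(m')$ then identifies contravariant pairings with elements $\varphi\in\Hom_\g(V,(V')^*)$.

\begin{theorem}
\label{thm:main}
Let $\eta\in\ch\n$ and $\lambda,\mu\in\h^*$ be arbitrary. The space $\Hom_\g(M(\lambda,\eta),M(\mu)^*)$ of contravariant pairings $M(\lambda,\eta)\times M(\mu)\to\C$ has dimension one if $\mu\in W_\eta\cdot\lambda$, and is zero otherwise.
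\end{theorem}

\begin{proof}
By the PBW theorem, $u\mapsto\tau(u)v_\mu$ is a linear bijection $U(\n)\to M(\mu)$. We may therefore define $f_\mu\in M(\mu)^*$ by
\[
f_\mu(\tau(u)v_\mu)=\eta(u)\qquad(u\in U(\n)).
\]
This is a Whittaker vector, since for $x\in\n$ we have
\[
(xf_\mu)(\tau(u)v_\mu)=f_\mu(\tau(ux)v_\mu)=\eta(x)\eta(u).
\]
Conversely, any Whittaker vector $f$ satisfies $f(\tau(u)v_\mu)=(uf)(v_\mu)=\eta(u)f(v_\mu)$, so that $f=f(v_\mu)f_\mu$. Hence $\Wh_\eta(M(\mu)^*)=\C f_\mu$.

Let $z\in Z(\lev_\eta)$. By Lemma \ref{lem:universal}, $zf_\mu$ is again a Whittaker vector, so it is determined by its value at $v_\mu$. Every element of $\bar\n M(\mu)^*$ vanishes at $v_\mu$, because $\tau(\bar\n)v_\mu=\n v_\mu=0$. By \eqref{eq:HC-projection}, then,
\[
(zf_\mu)(v_\mu)=(p_\eta(z)f_\mu)(v_\mu)=f_\mu(p_\eta(z)v_\mu)=\chi^\mu_\eta(z),
\]
and therefore
\begin{equation}
\label{eq:eigenvector}
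zf_\mu=\chi^\mu_\eta(z)f_\mu.
\end{equation}
Lemma \ref{lem:universal} now identifies $\Hom_\g(M(\lambda,\eta),M(\mu)^*)$ with $\C f_\mu$ if $\chi^\mu_\eta=\chi^\lambda_\eta$, and with $0$ otherwise. By Proposition \ref{prop:HC}, the first case occurs exactly when $\mu\in W_\eta\cdot\lambda$.
\end{proof}

The classification is now proved, and the rest of the paper consists of consequences. To make the pairings explicit, insert the decompositions $U(\bar\n)=\C\oplus\bar\n U(\bar\n)$ and $U(\n)=\C\oplus\ker\eta$ into the PBW isomorphism $U(\g)\cong U(\bar\n)\otimes U(\h)\otimes U(\n)$. This gives a decomposition of left $U(\h)$-modules
\begin{equation}
\label{eq:decomposition}
U(\g)=U(\h)\oplus\big(\bar\n U(\g)+U(\g)\ker\eta\big).
\end{equation}
As in \cite[\S5]{BR22}, write $\pi_\eta$ for the projection onto $U(\h)$. The functional $u\mapsto(uf_\mu)(v_\mu)$ equals $\mu$ on the first summand and vanishes on the second, so
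\begin{equation}
\label{eq:coefficient}
(uf_\mu)(v_\mu)=\mu(\pi_\eta(u))\qquad(u\in U(\g),\ \mu\in\h^*).
\end{equation}

\begin{corollary}[cf.\ {\cite[Thm.~5.7]{BR22}}]
\label{cor:formula}
If $\mu\in W_\eta\cdot\lambda$, there is exactly one contravariant pairing $M(\lambda,\eta)\times M(\mu)\to\C$ with $\langle\omega,v_\mu\rangle=1$, and it satisfies
\[
\langle u\omega,u'v_\mu\rangle=\mu\big(\pi_\eta(\tau(u')u)\big)\qquad(u,u'\in U(\g)).
\]
\end{corollary}

\begin{proof}
The normalization singles out the homomorphism $\omega\mapsto f_\mu$. For this pairing the left side is $(uf_\mu)(u'v_\mu)=(\tau(u')uf_\mu)(v_\mu)$, and \eqref{eq:coefficient} applies.
\end{proof}

\section{Lie algebra homology}
\label{sec:homology}

In this last section we let $\mu$ vary in \eqref{eq:eigenvector}, and so obtain the $\h$-module
\[
H_0(\bar\n,M(\lambda,\eta))=M(\lambda,\eta)/\bar\n M(\lambda,\eta).
\]
The second assertion below is \cite[Thm.~4.3]{BR22}.

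\begin{corollary}
\label{cor:homology}
For all $\lambda\in\h^*$ and $\eta\in\ch\n$, there is an isomorphism of $\h$-modules
\[
H_0(\bar\n,M(\lambda,\eta))\cong U(\h)/U(\h)\,p_\eta(\ker\chi^\lambda_\eta).
\]
If $\lambda+\rho$ is regular, this module is isomorphic to $\bigoplus_{w\in W_\eta}\C_{w\cdot\lambda}$.
\end{corollary}

\begin{proof}
Put $I=\ker\chi^\lambda_\eta$. The module $U(\g)/(U(\g)\ker\eta+U(\g)I)$ has the universal property of Lemma \ref{lem:universal}, so it is isomorphic to $M(\lambda,\eta)$. Thus \eqref{eq:decomposition} gives
\[
H_0(\bar\n,M(\lambda,\eta))\cong U(\h)/\pi_\eta(U(\g)I).
\]
Let $u\in U(\g)$ and $z\in Z(\lev_\eta)$. By \eqref{eq:eigenvector} and \eqref{eq:coefficient}, the polynomials $\pi_\eta(uz)$ and $\pi_\eta(u)p_\eta(z)$ take the same value at every $\mu\in\h^*$, so they are equal. Hence $\pi_\eta(U(\g)I)=U(\h)p_\eta(I)$, which is the first assertion.

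For the second we use two more classical facts. The map $p_\eta$ is an isomorphism onto the ring of invariants of the dot action of $W_\eta$ on $U(\h)$ \cite[\S1.10]{Humphreys}, and $U(\h)$ is free of rank $|W_\eta|$ over that ring \cite{Chevalley}. So $U(\h)/U(\h)p_\eta(I)$ has dimension $|W_\eta|$. If $\lambda+\rho$ is regular, the points $w\cdot\lambda$ with $w\in W_\eta$ are distinct. Evaluation at these points then maps the quotient onto $\bigoplus_{w\in W_\eta}\C_{w\cdot\lambda}$, and this surjection is an isomorphism because the dimensions agree.
\end{proof}

\end{document}
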